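\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem*{coro}{Corollary}
\newtheorem*{prop}{Proposition}
\newcommand{\Sym}{\mathbf{Sym}}
\begin{document}
\title{A short proof of the $q$-specialization\\ of monomial symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive Lassalle's two formulas for $m_\mu[A]$, where $A=(a-b)/(1-q)$,
by applying $m_\mu$ to the equality $A+b=qA+a$. No generating series is
needed. The same argument gives a direct proof of the associated identity
between rational functions.
\end{abstract}

\section{Introduction}

In a $\lambda$-ring, a symmetric function can be evaluated on an expression
such as
\[A=\frac{a-b}{1-q}\]
as if this expression were a set of variables. Taking $a=1$ and $b=q^N$ gives
its value at $1,q,\ldots,q^{N-1}$.

For elementary, complete and Schur functions the result is a classical
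product \cite{Ma}. For the monomial function $m_\mu$, Lassalle \cite{La}
found two different sums over the rearrangements of $\mu$. They are
Theorems 1 and 2 below. Our purpose is to give them a simpler proof.

Each sum amounts to a recurrence on the length of $\mu$, and the work lies in
showing that $m_\mu[A]$ obeys it. To do so, Lassalle reduces to $a=1$ and
brings in a second alphabet $X$. The Cauchy formula identifies the $m_\mu[A]$
with the coefficients of an infinite product in the basis $h_\mu(X)$. He
translates each recurrence into an identity between series, which he verifies
using functional equations for that product.

All these steps can be dropped. We have
\[A+b=qA+a,\]
and the first recurrence is what one gets by applying $m_\mu$ to both sides
and sorting monomials by the exponent of the added letter. The second comes
from the same equality. The only result we quote is that the power sums freely
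generate the symmetric functions, which is already needed to define
$m_\mu[A]$.

The formulas, the recurrences and the induction that connects them are due to
Lassalle. The relations between alphabets that we use also occur, multiplied
by $X$, in the proofs of his Propositions 1 and 2. Our contribution is to
read the recurrences directly from these relations. The rule for adding a
letter is classical. So is the idea of comparing an object with its
$q$-dilation, familiar from the proof of the $q$-binomial theorem
\cite[Chapter 2]{A}.

Related specializations have been obtained with heavier tools. Krob, Leclerc
and Thibon \cite{KLT} and Novelli and Thibon \cite{NT} evaluate
quasi-symmetric functions on ordered versions of $(1-t)/(1-q)$, using
noncommutative symmetric functions. Bhattacharya \cite{B} obtains tableau
formulas for $m_\mu[1/(1-q)]$ from a quasi-symmetric expansion of
Hall--Littlewood functions.

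Sections 2 and 3 fix notation and prove the two rules we need. The main
theorem is stated in Section 4 and proved in Section 5. Section 6 treats the
second formulation, and completes the proof of Lassalle's main results.
Section 7 and the Appendix are a complement. They give a direct proof of a
multivariate identity that he deduced from these results.

\section{Notations}

A partition $\mu$ has weight $|\mu|$ and length $l(\mu)$. In a sum over
$r\in\mu$, the index runs over the \emph{distinct} nonzero parts of $\mu$.
We write $\mu\backslash r$ for $\mu$ with one copy of $r$ deleted.

Let $C_\mu$ be the set of distinct sequences $c=(c_1,\ldots,c_{l(\mu)})$ that
rearrange the parts of $\mu$. As in \cite{La} we put $[c_i]=c_1+\cdots+c_i$,
with $[c_0]=0$. The empty partition has one rearrangement, the empty sequence.

Let $\Sym$ be the $\mathbf{Q}$-algebra of symmetric functions in
$x_1,x_2,\ldots$. The function $m_\mu$ is the sum of the monomials whose
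nonzero exponents form a rearrangement of $\mu$, and $m_\emptyset=1$. The
power sums $p_k=\sum_i x_i^k$, $k\ge1$, are algebraically independent and
generate $\Sym$ \cite[I, (2.12)]{Ma}.

\section{$\lambda$-rings}

\subsection{Evaluation}

Let $a,b,q$ be indeterminates and $K=\mathbf{Q}(a,b,q)$. For $P\in K$, the map
$f\mapsto f[P]$ is the algebra morphism $\Sym\to K$ defined by
\[p_k[P]=P(a^k,b^k,q^k).\]
We call a monomial in $a,b,q$ (with coefficient 1) a \emph{letter}. For a
letter $x$, the definition gives
\[p_k[P+x]=p_k[P]+x^k,\qquad p_k[xP]=x^k\,p_k[P].\]

\subsection{Two rules}

\begin{prop}
For every partition $\mu$, every $P\in K$ and every letter $x$,
\begin{align}
m_\mu[P+x]&=m_\mu[P]+\sum_{r\in\mu}x^r\,m_{\mu\backslash r}[P],\label{add}\\
m_\mu[xP]&=x^{|\mu|}\,m_\mu[P].\label{hom}
\end{align}
\end{prop}

\begin{proof}
Let $u$ be a new variable. In a monomial of $m_\mu(u,x_1,x_2,\ldots)$, the
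exponent of $u$ is either 0 or a part $r$ of $\mu$. Hence
\[m_\mu(u,x_1,x_2,\ldots)=m_\mu+\sum_{r\in\mu}u^r\,m_{\mu\backslash r}.\]
By homogeneity we also have $m_\mu(ux_1,ux_2,\ldots)=u^{|\mu|}m_\mu$.
These are identities in the polynomial ring $\mathbf{Q}[u,p_1,p_2,\ldots]$.
Their left-hand sides are obtained from $m_\mu$ by replacing each $p_k$ with
$p_k+u^k$ and with $u^kp_k$, respectively. Now substitute $x$ for $u$ and
$p_k[P]$ for $p_k$.
\end{proof}

\section{The main result}

\begin{theo}[{\cite[Th\'eor\`eme 1]{La}}]
For every partition $\mu$,
\[m_\mu\left[\frac{a-b}{1-q}\right]=\sum_{c\in C_\mu}\prod_{i=1}^{l(\mu)}
\frac{a^{c_i}q^{[c_{i-1}]}-b^{c_i}}{1-q^{[c_i]}}.\]
\end{theo}

Nothing is lost by taking $a,b,q$ to be indeterminates. The left-hand side is
$m_\mu$ evaluated at $p_k=(a^k-b^k)/(1-q^k)$. So both sides are polynomials in
$a,b,q$ and the inverses of $1-q^k$, $1\le k\le|\mu|$. The formula therefore
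holds in any commutative $\mathbf{Q}$-algebra in which these inverses exist.
This covers the elements of rank 1 of \cite{La}. The same remark applies to
Theorem 2.

For $a=1$ and $b=q^N$ the power sums become $p_k(1,q,\ldots,q^{N-1})$, which
gives the following.

\begin{coro}
For every partition $\mu$ and every $N\ge1$,
\[m_\mu(1,q,\ldots,q^{N-1})=\sum_{c\in C_\mu}\prod_{i=1}^{l(\mu)}
\frac{q^{[c_{i-1}]}-q^{Nc_i}}{1-q^{[c_i]}}.\]
\end{coro}

In this case the equality $A+b=qA+a$ describes two ways of splitting the list
$1,q,\ldots,q^N$: we may set aside its last term or its first.

\section{Proof}

Put $A=(a-b)/(1-q)$, so that $A+b=qA+a$. Apply $m_\mu$ to both sides. By
\eqref{add} and \eqref{hom},
\[m_\mu[A]+\sum_{r\in\mu}b^r\,m_{\mu\backslash r}[A]
=q^{|\mu|}m_\mu[A]+\sum_{r\in\mu}a^rq^{|\mu|-r}\,m_{\mu\backslash r}[A].\]
For $\mu\ne\emptyset$ this reads
\begin{equation}\label{rec1}
m_\mu[A]=\sum_{r\in\mu}\frac{a^rq^{|\mu|-r}-b^r}{1-q^{|\mu|}}\;
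m_{\mu\backslash r}[A].
\end{equation}
An element of $C_\mu$ is an element of $C_{\mu\backslash r}$ followed by a
last entry $r\in\mu$, and the fraction in \eqref{rec1} is the last factor of
its product in Theorem 1. The theorem follows by induction on $l(\mu)$, both
sides being 1 for $\mu=\emptyset$. \qed

\section{Second formulation}

\begin{theo}[{\cite[Th\'eor\`eme 3]{La}}]
For every partition $\mu$,
\[m_\mu\left[\frac{a-b}{1-q}\right]=\sum_{c\in C_\mu}\prod_{i=1}^{l(\mu)}
\frac{a^{c_i}q^{(l(\mu)-i)c_i}-b^{c_i}}{1-q^{[c_i]}}.\]
\end{theo}

\begin{proof}
Put $B=A-a=(qa-b)/(1-q)$. Then $A=B+a$ and $qA=B+b$. Apply $m_\mu$ to these
two equalities and subtract. By \eqref{add} and \eqref{hom} the terms
$m_\mu[B]$ cancel, and for $\mu\ne\emptyset$ we get
\begin{equation}\label{rec2}
m_\mu[A]=\sum_{r\in\mu}\frac{a^r-b^r}{1-q^{|\mu|}}\;m_{\mu\backslash r}[B].
\end{equation}
Here $m_{\mu\backslash r}[B]$ is $m_{\mu\backslash r}[A]$ with $qa$
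substituted for $a$, as one sees on power sums. Iterate \eqref{rec2}, calling
the successively deleted parts $c_{l(\mu)},\ldots,c_1$. When $c_i$ is deleted,
the current partition has weight $[c_i]$ and $a$ has become $q^{l(\mu)-i}a$.
This step therefore contributes the $i$-th factor of the statement.
\end{proof}

\section{A multivariate identity}

Let $x_1,\ldots,x_n,y_1,\ldots,y_n$ be indeterminates. For a vector
$z=(z_1,\ldots,z_n)$ and a set $J$ of indices, put $z_J=\prod_{j\in J}z_j$.
Let $\Gamma(\sigma)$ be the set of cycles of a permutation $\sigma$, each
regarded as a set of indices. Fixed points count as cycles.

\begin{theo}[{\cite[Th\'eor\`emes 6 and 7]{La}}]
We have
\begin{align*}
\sum_{\sigma\in S_n}\prod_{i=1}^n
\frac{y_{\sigma(i)}-x_{\sigma(1)}\cdots x_{\sigma(i)}}
{1-x_{\sigma(1)}\cdots x_{\sigma(i)}}
&=\sum_{\sigma\in S_n}\prod_{i=1}^n
\frac{y_{\sigma(i)}-x_{\sigma(i)}^{\,n-i+1}}
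{1-x_{\sigma(1)}\cdots x_{\sigma(i)}}\\
&=\sum_{\sigma\in S_n}\prod_{\gamma\in\Gamma(\sigma)}
\frac{y_\gamma-x_\gamma}{1-x_\gamma}.
\end{align*}
\end{theo}

Lassalle obtains the first equality by comparing Theorems 1 and 2, with
$x_i=q^{\mu_i}$ and $y_i=(bq/a)^{\mu_i}$, and notes that he has no direct
proof of it. He credits the third sum to Lascoux, and proves by interpolation
that it equals the first. In the Appendix we obtain both equalities from the
argument of Sections 5 and 6, without symmetric functions.

\section{Appendix}

We prove Theorem 3. Consider functions $w$ from the nonempty subsets of
$\{1,\ldots,n\}$ to the field of rational functions in the $x_i$ and $y_i$,
with pointwise operations. A vector $z$ with entries in this field is
identified with the function $J\mapsto z_J$. For $I\subseteq\{1,\ldots,n\}$,
let $S_I$ be the group of permutations of $I$, and put
\[\Phi_I(w)=\sum_{\sigma\in S_I}\prod_{\gamma\in\Gamma(\sigma)}w(\gamma),
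\qquad \Phi_\emptyset(w)=1.\]

For every vector $z$, the analogues of \eqref{add} and \eqref{hom} are
\begin{equation}\label{rules}
\Phi_I(w-z)=\Phi_I(w)-\sum_{j\in I}z_j\,\Phi_{I\backslash j}(w),
\qquad \Phi_I(zw)=z_I\,\Phi_I(w).
\end{equation}
The second holds because the cycles of $\sigma$ partition $I$. For the first,
expand each product and let $J$ be the union of the cycles on which $-z$ is
chosen. This gives
\[\Phi_I(w-z)=\sum_{J\subseteq I}z_J\,\Phi_{I\backslash J}(w)
\sum_{\tau\in S_J}(-1)^{|\Gamma(\tau)|}.\]
Since $(-1)^{|\Gamma(\tau)|}=(-1)^{|J|}\,\mathrm{sgn}(\tau)$, the inner sum is
$1$, $-1$ or $0$ according as $|J|=0$, $|J|=1$ or $|J|\ge2$. This proves
\eqref{rules}.

Now let $w_z$ be the function $J\mapsto(y_J-z_J)/(1-x_J)$. The third sum of
Theorem 3 is $\Phi_{\{1,\ldots,n\}}(w_x)$. Applying $\Phi_I$ to the equality
$w_x-y=xw_x-x$ and using \eqref{rules}, we get
\begin{equation}\label{rec3}
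(1-x_I)\,\Phi_I(w_x)=\sum_{j\in I}(y_j-x_I)\,\Phi_{I\backslash j}(w_x).
\end{equation}
Applying it to $w_z=w_{xz}-z$ and to $xw_z=w_{xz}-y$, and subtracting, we get
\begin{equation}\label{rec4}
(1-x_I)\,\Phi_I(w_z)=\sum_{j\in I}(y_j-z_j)\,\Phi_{I\backslash j}(w_{xz}).
\end{equation}

Iterate either relation starting from $\Phi_{\{1,\ldots,n\}}(w_x)$, and call
the successively deleted indices $\sigma(n),\ldots,\sigma(1)$. When
$\sigma(i)$ is deleted, the current set is
$I=\{\sigma(1),\ldots,\sigma(i)\}$. So \eqref{rec3} yields the first sum of
Theorem 3. With \eqref{rec4}, the current vector at that step has entries
$z_j=x_j^{\,n-i+1}$, and we obtain the second sum. \qed

\end{document}
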